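\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\lm}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Electro-osmotic Slip in Nernst-Planck-Navier-Stokes Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a binary electrolyte in a smooth bounded three-dimensional domain as the Debye length tends to zero, with the physical scaling of the electric force. We prove that the no-slip condition is replaced in the limit by the slip law of Helmholtz and Smoluchowski, including its diffusio-osmotic term. Convergence holds on any time interval on which the limit solution is smooth, for surface charges, voltages and positive diffusivities of any size. At charged impermeable walls it holds for well-prepared data, and these include systems started from thermal equilibrium. For Stokes flow with Dirichlet conditions on the concentrations, the boundary layers need not be prepared.
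\end{abstract}

\maketitle

\section{Introduction}

An electric field applied along a charged wall sets an electrolyte in motion. This effect, electro-osmosis, is modeled by the Nernst-Planck-Navier-Stokes system. For two species with valences $z_1=1$, $z_2=-1$ and diffusivities $D_1,D_2>0$, the concentrations obey
\be\label{np}
\pa_tc_i+u\cdot\na c_i=D_i\dv(c_i\na\mu_i),\qquad \mu_i=\log c_i+z_i\Phi,
\ee
the electric potential obeys
\be\label{poi}
-\lm^2\D\Phi=c_1-c_2=\rho,
\ee
and the velocity obeys
\be\label{ns}
\pa_tu+\iota\,u\cdot\na u-\nu\D u+\na p=-\frac{\kappa}{\lm^2}\rho\na\Phi=\kappa\D\Phi\na\Phi,\qquad \dv u=0.
\ee
Here $\nu,\kappa>0$, with $\iota=1$ for Navier-Stokes flow and $\iota=0$ for Stokes flow. The unit of length is the size of the container and the unit of time is a diffusion time. The number $\lm$ is then the ratio of the Debye length to that size, while $D_i$, $\nu$, $\kappa$ are material constants. Letting $\lm\to0$ means enlarging the container and keeping the materials.

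The domain $\Omega\subset\mathbb R^3$ is bounded, connected and smooth, with outer normal $n$. The components of $\pa\Omega$ are divided between reservoirs $\Gamma_r\neq\emptyset$ and charged impermeable walls $\Gamma_w$, which may be absent. We impose
\be\label{bc}
c_i=\gamma_i,\ \ \Phi=W\ \text{ on }\Gamma_r,\qquad
\pa_n\mu_i=0,\ \ \lm\pa_n\Phi=\sigma\ \text{ on }\Gamma_w,\qquad
u=0\ \text{ on }\pa\Omega .
\ee
The functions $\gamma_i(x,t)>0$, $W(x,t)$ and the surface charge density $\sigma(x)$ are smooth and independent of $\lm$.

Since $\lm$ is very small in practice, the system is routinely replaced by the electroneutral equations
\be\label{lim}
\begin{gathered}
\pa_tc+\bar u\cdot\na c=D\D c,\qquad \dv(c\na\phi+\beta\na c)=0,\\
\pa_t\bar u+\iota\,\bar u\cdot\na\bar u-\nu\D\bar u+\na\bar p=\kappa\D\phi\na\phi,\qquad\dv\bar u=0,
\end{gathered}
\ee
where $D=\frac{2D_1D_2}{D_1+D_2}$ and $\beta=\frac{D_1-D_2}{D_1+D_2}$. The charge near the boundary is represented by a potential drop $\zeta$, the zeta potential, and the boundary conditions become
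\be\label{limbc}
\begin{aligned}
&c=\sqrt{\gamma_1\gamma_2},\quad \phi=W-\zeta,\quad \zeta=\tfrac12\log(\gamma_2/\gamma_1)&&\text{on }\Gamma_r,\\
&\pa_nc=\pa_n\phi=0,\quad 2\sqrt{2c}\,\sinh(\zeta/2)=\sigma&&\text{on }\Gamma_w .
\end{aligned}
\ee
Although the viscosity is fixed, the fluid now slips. With $\na_\Gamma$ the tangential gradient,
\be\label{slip}
\bar u=\frac\kappa\nu\Big(\zeta\,\na_\Gamma\phi-4\log\cosh(\zeta/4)\,\na_\Gamma\log c\Big)\quad\text{on }\pa\Omega .
\ee
The first term is the formula of Helmholtz and Smoluchowski \cite{helm,smol}, on which the theories of electrophoresis and of electro-osmotic pumping rest. The second is the diffusio-osmotic term \cite{dd,prieve}. Our question is whether solutions of \eqref{np}--\eqref{bc} converge to solutions of \eqref{lim}--\eqref{slip}.

The limit model has been derived formally by matched asymptotic expansions \cite{rz,yariv}, and it can be checked on parallel flows in a flat channel. The stability of such flows is studied in \cite{pw}. The rigorous limit theorems known to us concern other regimes. Quasi-neutral limits were obtained without boundaries in \cite{li}, and with layers generated by a doping profile in \cite{wjl}. Interior electroneutrality of equilibria was proved in \cite{cil2}. The closest result is that of Zhang and Zhang \cite{zz}, who treat well-prepared data in bounded domains. Their boundary data are electroneutral, so that $\zeta=0$, and in their scaling the electric force disappears in the limit. The homogenization theory of \cite{amp} concerns the linearized equations, with a Debye length comparable to the pore size. Potential layers of order one have been justified for plasma models \cite{ghr,jlx}, which have no electro-osmotic slip. To our knowledge, \eqref{slip} has not previously been proved for the nonlinear system beyond explicit configurations.

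We prove that every smooth solution of \eqref{lim}--\eqref{slip} with $c>0$ is the limit of the strong solutions of \eqref{np}--\eqref{bc} with well-prepared data, on its whole interval of definition (Theorem \ref{main}). An electrolyte that is in equilibrium before the voltage is switched on is automatically well prepared (Corollary \ref{rest}). For Stokes flow this gives the Helmholtz-Smoluchowski law with no restriction on voltage, charge or time. For Stokes flow with $\Gamma_w=\emptyset$ we also obtain convergence from unprepared data (Theorem \ref{rough}).

There are two difficulties. The first is to keep the concentrations away from zero and infinity, although both the field and the force are singular in $\lm$. For this we use the idea behind the global regularity theorem of Constantin, Ignatova and Lee \cite{cil}. When the $L^2$ balances of the two species are added with weights $1/D_i$, the drift terms combine into a dissipation of size $\lm^{-2}\|\rho\|_{L^3}^3$. The sign survives truncation, so the most singular term can be discarded on every level set, and the velocity does not enter at all. The second difficulty is that the energy which cancels the electric force controls only $\lm$ times the velocity error, while the concentrations are transported by the whole error. A direct estimate loses a factor $e^{Ct/\lm}$. We avoid this loss by testing the force against a dual Stokes flow and using a cancellation in the layer.

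Section \ref{prel} contains notation and linear estimates. Section \ref{unif} gives the uniform bounds on the concentrations. In Section \ref{lay} we construct approximate solutions, and in Section \ref{en} we estimate the relative energy and the force. The convergence theorems are stated and proved in Section \ref{conv}.

\section{Preliminaries}\label{prel}

We fix $T>0$ and a solution $(c,\phi,\bar u)\in C^\infty(\overline\Omega\times[0,T])$ of \eqref{lim}--\eqref{slip} with $c>0$. Throughout, $0<\lm\le1$. Constants implied by $\les$ may depend on $T$, on this solution, on the parameters and boundary data, and on the bounds $a,b$ introduced below, but never on $\lm$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and integrals without a domain are over $\Omega$.

Let $H$ be the space of divergence-free $L^2$ fields with zero normal trace, $\mathbb P$ the projection onto $H$, and $V=H\cap H^1_0$. The Stokes operator $A=-\mathbb P\D$ has domain $H^2\cap V$. We put $Sw=\na w+(\na w)^T$.

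\begin{defi}
Initial data are admissible if $0\le c_i(0)\in H^1$, $c_i(0)=\gamma_i(0)$ on $\Gamma_r$, and $u(0)\in V$. A solution of \eqref{np}--\eqref{bc} is strong on $[0,\tau]$ if $c_i,u\in C([0,\tau];H^1)\cap L^2(0,\tau;H^2)$.
\end{defi}

For fixed $\lm$ we use the standard local theory. Admissible data generate a unique maximal strong solution. It has $c_i\ge0$, and it continues as long as $\|c_i\|_{L^\infty}$ and $\|u\|_{H^1}$ remain bounded. The Galerkin argument of \cite[Section 2]{cil} applies, because on $\Gamma_w$ the concentrations satisfy the linear Robin condition $\pa_nc_i+z_i\lm^{-1}\sigma c_i=0$. One subtracts an extension of $\gamma_i$ supported near $\Gamma_r$, and replaces the Dirichlet Laplacian by the selfadjoint Dirichlet-Robin Laplacian, shifted to be positive. Nonnegativity follows by testing \eqref{np} with $\min(c_i,0)$.

Let $d\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to the distance to $\pa\Omega$ near $\pa\Omega$. Set
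\[
N=\na d,\qquad \pa_N=N\cdot\na,\qquad\na_\Gamma=\na-N\pa_N,\qquad \omega=(1+d/\lm)^{-2}.
\]
We use the Hardy inequalities
\be\label{hardy}
\|h/d^j\|\les\|h\|_{H^j}\quad(h\in H_0^j,\ j=1,2),\qquad \|h/d\|_{H^1}\les\|h\|_{H^2}\quad(h\in H^2\cap H_0^1).
\ee
The last one follows from Minkowski's inequality and the formula $h/d=\int_0^1\pa_Nh(x',sd)\,ds$ in normal coordinates. The trace theorem on the level sets of $d$, and \eqref{hardy}, give respectively
\be\label{weight}
\int\omega h^2\les\lm\|h\|_{H^1}^2\quad(h\in H^1),\qquad \int\omega h^2\les\lm^2\|\na h\|^2\quad(h\in H_0^1).
\ee

\begin{lemma}\label{dual}
Let $U$ be a bounded vector field on $\Omega\times(0,\tau)$, $\tau\le T$, and let $f\in L^2_tL^2_x$. The problem
\be\label{weq}
-\pa_tw+\nu Aw-\iota\,\mathbb P\big((Sw)U\big)=\mathbb Pf,\qquad w(\tau)=0,
\ee
has a unique solution in $L^2_t(H^2\cap V)\cap H^1_tH$. With constants depending on $U$ only through $\|U\|_{L^\infty}$,
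\be\label{west}
\|w\|_{L^\infty_tH^1_x}+\|w\|_{L^2_tH^2_x}\les\|f\|_{L^2_tL^2_x},\qquad \|\na w\|_{L^\infty_tL^\infty_x}\les\|f\|_{L^\infty_tL^4_x}.
\ee
\end{lemma}

\begin{proof}
Testing with $Aw$ gives the first bound, existence and uniqueness. The Stokes semigroup is analytic on the solenoidal subspace of $L^4$, and the domain of its generator embeds in $W^{2,4}$ \cite{giga}. Since $\|\na w\|_{L^\infty}\les\|w\|_{L^4}^{1/8}\|w\|_{W^{2,4}}^{7/8}$, we have $\|\na e^{-\nu tA}\mathbb Pf\|_{L^\infty}\les t^{-7/8}\|f\|_{L^4}$. This kernel is integrable. Hence the Picard iterates of the Duhamel formula for \eqref{weq} converge in $L^\infty_tW^{1,\infty}_x$ and give the second bound.
\end{proof}

The construction of correctors requires the linearization of the limit system,
\be\label{lin}
\begin{gathered}
\pa_tc'+\bar u\cdot\na c'-D\D c'=f_1-u'\cdot\na c,\qquad \dv(c\na\phi'+c'\na\phi+\beta\na c')=f_2,\\
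\pa_tu'+\iota(\bar u\cdot\na u'+u'\cdot\na\bar u)-\nu\D u'+\na p'=\kappa(\D\phi\na\phi'+\D\phi'\na\phi)+f_3,\qquad\dv u'=0 .
\end{gathered}
\ee

\begin{lemma}\label{linear}
Let $\mathcal B$ be a linear first order tangential differential operator on $\pa\Omega$, with coefficients smooth in $(x,t)$, which maps pairs of functions to tangent fields. Prescribe $c',\phi'$ on $\Gamma_r$, prescribe $\pa_nc',\pa_n\phi'$ on $\Gamma_w$, and require $u'=\mathcal B(c',\phi')+g$ on $\pa\Omega$, with $g$ tangent. For any smooth sources and boundary data, \eqref{lin} has a solution in $C^\infty(\overline\Omega\times[0,T])$. If the data vanish for small $t$, the solution can be chosen to vanish for small $t$.
\end{lemma}

\begin{proof}
Subtracting smooth extensions, solenoidal in the case of $g$, we make the boundary data zero. We extend the coefficients to $[-1,T]$ by a linear extension operator in $t$, applied to $\log c$ in the case of $c$. We extend the sources so that they vanish near $t=-1$, and by zero if they vanish near $t=0$. We solve from zero data at $t=-1$.

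Given $c'\in L^2_tH^1_x$, the second equation, with $\phi'=0$ on $\Gamma_r$ and zero flux on $\Gamma_w$, has a weak solution with $\|\phi'\|_{H^1}\les\|c'\|_{H^1}+\|f_2\|_{(H^1)^*}$. Define $u'\in L^2_tH$ by transposition. For each $f\in L^2_tH$, with $w$ solving \eqref{weq} on $(-1,T)$ for $U=\bar u$, we require
\be\label{transp}
\int_{-1}^T\!\int u'\cdot f=\int_{-1}^T\!\int\big(f_3\cdot w-\kappa\na\phi\cdot(Sw)\na\phi'\big)-\nu\int_{-1}^T\langle\mathcal B(c',\phi'),\pa_nw\rangle .
\ee
The bracket pairs $H^{-1/2}(\pa\Omega)$ with $H^{1/2}(\pa\Omega)$. By Lemma \ref{dual}, the norm of $u'$ in $L^2(-1,t;L^2)$ is controlled by the sources and the norm of $c'$ in $L^2(-1,t;H^1)$. Inserting $u'$ in the first equation and solving, we get $\hat c\in L^2_tH^2_x$. For zero sources,
\[
\|\hat c(t)\|_{H^1}^2\les\int_{-1}^t\|c'\|_{H^1}^2\,ds .
\]
Thus a power of the affine map $c'\mapsto\hat c$ is a contraction. At its fixed point the zero flux condition reads $\pa_n\phi'=0$, because $\pa_nc'=\pa_n\phi=0$ on $\Gamma_w$.

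These estimates need only sources that are square integrable in time with values in $L^2$, $(H^1)^*$ and $(H^2\cap V)^*$, respectively. They therefore apply to backward difference quotients in time. By induction, all time derivatives of $(c',\phi',u')$ lie in $L^2_t(H^2\times H^1\times L^2)$.

Suppose that $(c',u')$ and all its time derivatives take values in $H^j\times H^{j-2}$, with $j\ge2$. Elliptic regularity gives $\phi'\in H^j$. At each time $u'$ is then a transposition solution of a steady Stokes problem with force in $H^{j-3}$ and tangent boundary values in $H^{j-3/2}$. Since $A$ is onto $H$, it coincides with the usual weak solution, which lies in $H^{j-1}$ \cite[Chapter I, \S2]{temam}. The first equation now gives $c'\in H^{j+1}$. The same reasoning applies to the time derivatives, and smoothness follows by induction on $j$.
\end{proof}

\section{Uniform bounds}\label{unif}

The next proposition is a truncated form of the weighted estimate of \cite{cil}, combined with De Giorgi's iteration. It requires no bound on $u$ or $\Phi$. Without charged walls, maximum principles of this kind are known; see \cite{cil2}, and \cite{bcv} for undoped semiconductors.

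\begin{prop}\label{bounds}
Let $0<a<b$. There is $\varepsilon_*>0$, independent of $\lm$, with the following property. Consider a strong solution on $[0,\tau]$, $\tau\le T$, for which $c_i(0)$ and $\gamma_i$ take values in $[a,b]$. Assume either that $\Gamma_w=\emptyset$ or that
\be\label{small}
\sum_i\int_0^\tau\!\int\operatorname{dist}(c_i,[a,b])^2\le\varepsilon_*\lm^5 .
\ee
Then, almost everywhere in $\Omega\times(0,\tau)$,
\be\label{two}
a/2\le c_i\le2b,\qquad i=1,2.
\ee
\end{prop}

\begin{proof}
For $0\le k\le a/2$ let $s_k$ be the point of $[a-k,b+k]$ nearest to $s$, and put
\[
f(s)=\tfrac12(s-s_k)^2,\qquad g(s)=\tfrac12(s^2-s_k^2),\qquad h_{i,k}=\operatorname{dist}(c_i,[a-k,b+k]).
\]
Then $g'=sf''$, so $g$ is nondecreasing on $[0,\infty)$. We test \eqref{np} with $f'(c_i)/D_i$, which vanishes on $\Gamma_r$, and add. The transport terms integrate to zero. Because of the weights, the drift terms add up to $-\int\na(g(c_1)-g(c_2))\cdot\na\Phi$. Using \eqref{poi} and \eqref{bc} we find
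\be\label{key}
\sum_i\Big(\frac1{2D_i}\frac d{dt}\|h_{i,k}\|^2+\|\na h_{i,k}\|^2\Big)+\frac1{\lm^2}\int(c_1-c_2)\big(g(c_1)-g(c_2)\big)
=-\frac1\lm\int_{\Gamma_w}\sigma\big(g(c_1)-g(c_2)\big).
\ee
The last integrand on the left is nonnegative. If the interval is replaced by $\{0\}$, it becomes the cubic term $\frac12\rho^2(c_1+c_2)\ge\frac12|\rho|^3$ of \cite{cil}. When $\Gamma_w=\emptyset$ we conclude that $h_{i,0}=0$.

In general $|g(c_i)|\les h_{i,k}+h_{i,k}^2$. By the trace inequality in $W^{1,1}$ and Young's inequality, the right side of \eqref{key} is at most
\[
\frac12\sum_i\|\na h_{i,k}\|^2+\frac{C}{\lm^2}\sum_i\int_{\{h_{i,k}>0\}}(1+h_{i,k}^2).
\]
Let $Y_k=\sum_i\int_0^\tau\|h_{i,k}\|^2$. If $k<l\le a/2$, then $h_{i,k}>l-k$ wherever $h_{i,l}>0$. The embedding of $L^\infty_tL^2_x\cap L^2_tH^1_x$ in $L^{10/3}_{t,x}$ therefore gives
\[
\sum_i\|h_{i,l}\|_{L^{10/3}_{t,x}}^2\les\lm^{-2}(l-k)^{-2}Y_k,\qquad |\{h_{i,l}>0\}|\le(l-k)^{-2}Y_k .
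\]
By H\"older's inequality, $Y_l\les\lm^{-2}(l-k)^{-14/5}Y_k^{7/5}$. With $k_j=\frac a2(1-2^{-j})$ and $Z_j=\lm^{-5}Y_{k_j}$, this implies $Z_{j+1}\les8^jZ_j^{7/5}$. Hence $Z_j\to0$ if $Z_0\le\varepsilon_*$ and $\varepsilon_*$ is small enough. Thus $Y_{a/2}=0$, which implies \eqref{two}.
\end{proof}

\section{Double layers}\label{lay}

We extend $\zeta$ to $\overline\Omega$ by a fixed linear extension operator. For $y\ge0$, the Gouy-Chapman potential and the associated velocity profile are
\be\label{prof}
\theta=4\operatorname{artanh}\big(e^{-\sqrt{2c}\,y}\tanh(\zeta/4)\big),\qquad
\tilde u=-\frac\kappa\nu\Big(\theta\,\na_\Gamma\phi-4\log\cosh(\theta/4)\,\na_\Gamma\log c\Big).
\ee
We have $\theta|_{y=0}=\zeta$, and differentiation gives
\be\label{gc}
\theta_y=-2\sqrt{2c}\,\sinh(\theta/2),\qquad\theta_{yy}=2c\sinh\theta,\qquad
\pa_y^2\big(4\log\cosh(\theta/4)\big)=\tfrac12\theta_y^2=2c(\cosh\theta-1).
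\ee
As functions on $\Omega$, profiles are evaluated at $y=d(x)/\lm$. Thus $\na=\na_x+\lm^{-1}N\pa_y$, where $\na_x$ is taken at fixed $y$.

Let $\cO$ be the class of scalar or vector functions that are smooth in $(x,t,\lm)\in\overline\Omega\times[0,T]\times[0,1]$. Let $\cL$ be the class of functions $g(x,t,d(x)/\lm,\lm)$, where $g$ is smooth and all its derivatives decay faster than any power of $y$. The \emph{leading part} of an element of $\cO$ is its value at $\lm=0$. That of an element of $\cL$ is the restriction of $g$ to $\lm=0$, $x\in\pa\Omega$. Every smooth rapidly decaying profile on $\pa\Omega$ extends to an element of $\cL$.

The class $\cO+\cL$ is closed under products and smooth functions. An element of $\cO$ or $\cL$ with zero leading part lies in $\lm\cO$ or $\lm\cL$; in the second case we use $d=\lm y$. Moreover, for $g\in\cL$,
\be\label{normal}
gN\in\na\Big(-\lm\int_y^\infty g\Big)+\lm\cL .
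\ee
If $\tilde v\in\cL$ has tangent leading part, then $\mathcal C\tilde v=\curl\big(\lm\int_y^\infty N\times\tilde v\big)$ is divergence free and has the same leading part.

For functions $M_i,\Psi,U,P$ we put $C_i=e^{M_i-z_i\Psi}$ and define the residuals
\[
\begin{gathered}
R_0=-\lm^2\D\Psi-C_1+C_2,\qquad R_i=\pa_tC_i+U\cdot\na C_i-D_i\dv(C_i\na M_i)\quad(i=1,2),\\
R_u=\pa_tU+\iota\,U\cdot\na U-\nu\D U+\na P-\kappa\D\Psi\na\Psi .
\end{gathered}
\]

\begin{prop}\label{approx}
There are smooth $M_i,\Psi,U,P$ on $\overline\Omega\times[0,T]$ such that $(C_i,\Psi,U)$ satisfies \eqref{bc}, and
\[
\dv U=0,\qquad R_0=0,\qquad|R_1|+|R_2|+|R_u|\les\lm^5,\qquad|\na M_i|\les1 .
\]
They have the form
\be\label{form}
\begin{gathered}
C_i\in ce^{-z_i\theta}+\lm(\cO+\cL),\qquad U\in\bar u+\tilde u+\lm(\cO+\cL),\\
\Psi=\Psi_0+\Theta,\qquad\sup_t\|\Psi_0-\phi\|_{C^3}\les\lm,\qquad\Theta\in\theta+\lm\cL .
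\end{gathered}
\ee
In particular $\log C_i$, $\pa_tC_i$, $U$ and $d\na U$ are bounded uniformly in $\lm$.
\end{prop}

\begin{proof}
We call $(M_1,M_2,\Psi,U)$ a trial state if
\[
M_i\in\cO+\lm\cL,\qquad\Psi\in\cO+\cL,\qquad U\in\cO+\curl(\lm\cL),\qquad\dv U=0 .
\]
We say that it has order $k$ if, for some $P$,
\be\label{order}
R_0\in\lm^k(\cO+\cL),\qquad R_1,R_2\in\lm^k(\cO+\lm^{-1}\cL),\qquad R_u\in\lm^k(\cO+\lm^{-2}\cL).
\ee

\emph{Step 1. The leading residuals.} In this step only, $(m_i,\phi,\bar u)$ and $(\tilde m_i,\theta,\tilde u)$ denote the outer and layer leading parts of an arbitrary trial state, the layer part of $M_i$ being divided by $\lm$. The field $\tilde u$ is tangent. Write $\Psi=\Psi_0+\Theta$ with $\Psi_0\in\cO$, $\Theta\in\cL$. The chain rule gives
\[
\D\Psi\na\Psi-\na\frac{\Theta_y^2}{2\lm^2}\in\D\Psi_0\na\Psi_0+\lm^{-2}\big(\Theta_{yy}\na_x(\Psi_0+\Theta)-\Theta_y\na_x\Theta_y\big)+\lm^{-2}N\cL+\lm^{-1}\cL .
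\]
By \eqref{normal}, the normal component of order $\lm^{-2}$ can be absorbed in the pressure. So every trial state has order $0$.

Put $\bar c_i=e^{m_i-z_i\phi}$. The outer leading parts of the residuals are obtained by substituting $(\bar c_i,m_i,\phi,\bar u)$ in their definitions and setting $\lm=0$. The layer leading parts of $R_0$, $\lm R_i$ and $\lm^2R_u$ are, respectively,
\begin{gather}
-\theta_{yy}-\sum_iz_i\bar c_i(e^{-z_i\theta}-1),\label{l0}\\
\pa_y\Big[\bar c_ie^{-z_i\theta}\big(\bar u\cdot N-D_i(\pa_Nm_i+\pa_y\tilde m_i)\big)\Big],\label{li}\\
-\nu\tilde u_{yy}-\kappa\mathcal T,\qquad\text{where }\ \mathcal T=\theta_{yy}\na_\Gamma(\phi+\theta)-\theta_y\na_\Gamma\theta_y.\label{lu}
\end{gather}

For two trial states $Z,Z'$, these computations for $Z+sZ'$ depend smoothly on $s$. We apply Taylor's formula with $s=\lm^k$, $k\ge1$. It shows that adding $\lm^kZ'$ changes the residuals by elements of the classes \eqref{order}, whose leading parts are the linearizations of the expressions just found.

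\emph{Step 2. Boundary values.} Suppose that a state of order $k\ge1$ satisfies the boundary conditions up to defects in $\lm^k\cO$. Here the condition on the concentrations on $\Gamma_r$ is read as $M_i=\log\gamma_i+z_iW$. We remove the defects of $M_i$ by adding elements of $\lm^k\cO$. We remove those of $\Psi$ by adding $\lm^khe^{-y}$ near $\Gamma_r$ and $\lm^khye^{-y}$ near $\Gamma_w$, with $h\in\cO$. The trace of $U$ has zero total flux, so it has a solenoidal extension in $\lm^k\cO$, which we subtract. By Step 1 the state still has order $k$, and it now satisfies \eqref{bc} exactly.

\emph{Step 3. Order one.} We return to the given limit solution and the profiles \eqref{prof}. Set
\[
m_i=\log c+z_i\phi,\qquad \tilde m_i=-\pa_Nm_i\int_y^\infty(e^{z_i\theta}-1),
\]
and take $M_i=m_i+\lm\tilde m_i$, $\Psi=\phi+\theta$, $U=\bar u+\mathcal C\tilde u$. The first two equations of \eqref{lim} are equivalent to $\pa_tc+\bar u\cdot\na c=D_i\dv(c\na m_i)$ for $i=1,2$. Hence the outer leading residuals vanish.

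The expression \eqref{l0} vanishes by \eqref{gc}. So does \eqref{li}, because $\bar u\cdot N=0$ on $\pa\Omega$ and
\be\label{flux}
e^{-z_i\theta}(\pa_Nm_i+\pa_y\tilde m_i)=\pa_Nm_i .
\ee
Applying $\na_\Gamma$ to $\frac12\theta_y^2=2c(\cosh\theta-1)$, we find
\[
\mathcal T=\theta_{yy}\na_\Gamma\phi-2c(\cosh\theta-1)\na_\Gamma\log c=-\frac\nu\kappa\tilde u_{yy},
\]
so \eqref{lu} vanishes too. The state has order one. Its boundary defects are in $\lm\cO$, by \eqref{limbc}, \eqref{gc}, \eqref{flux}, and because \eqref{slip} says that $\bar u+\tilde u|_{y=0}=0$ on $\pa\Omega$. We remove them by Step 2.

\emph{Step 4. Induction.} Suppose that we have a state of order $k\ge1$ which satisfies \eqref{bc} and has the leading parts of Step 3. Let $r_0,r_i,r_u$ and $\tilde r_0,\tilde r_i,\tilde r_u$ be the outer and layer leading coefficients in \eqref{order}. By \eqref{normal} we may take $\tilde r_u$ tangent. We add
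\[
\lm^k(m_i'+\lm\tilde m_i'),\qquad\lm^k(\phi'+\theta'),\qquad\lm^k(u'+\mathcal C\tilde u')
\]
to $M_i$, $\Psi$, $U$, with $u'$ tangent on $\pa\Omega$. Write $c_i'=c(m_i'-z_i\phi')$. By Step 1 and \eqref{flux}, the layer coefficients are cancelled if, for $x\in\pa\Omega$,
\begin{gather}
-\theta'_{yy}+2c\cosh\theta\,\theta'=\sum_iz_i(e^{-z_i\theta}-1)c_i'-\tilde r_0,\label{c0}\\
e^{-z_i\theta}(\pa_Nm_i'+\pa_y\tilde m_i')=\pa_Nm_i'+z_i\theta'\pa_Nm_i-\frac1{cD_i}\int_y^\infty\tilde r_i,\label{ci}\\
\nu\tilde u'_{yy}=\tilde r_u-\kappa\mathcal T'.\label{cu}
\end{gather}
Here $\mathcal T'$ is the derivative of $\mathcal T$ in the direction $(\phi',\theta')$.

We solve \eqref{c0} with $\theta'|_{y=0}=-\phi'$ on $\Gamma_r$ and $\theta'_y|_{y=0}=0$ on $\Gamma_w$. Since $2c\cosh\theta\ge2\min c>0$, there is a unique solution in $H^1(0,\infty)$. Weighted energy estimates and differentiation in $(x,t)$ show that it is smooth and rapidly decaying. Equations \eqref{ci} and \eqref{cu} then determine rapidly decaying $\tilde m_i'$ and $\tilde u'$ by integration from infinity.

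At each point of $\pa\Omega$, $\theta'$ is affine in the values of $c_1',c_2',\phi'$ there, with smooth rapidly decaying coefficients. Thus $\tilde u'|_{y=0}$ is a tangent field which is affine in these values and their first tangential derivatives. The new boundary defects lie in $\lm^{k+1}\cO$ provided that
\be\label{cbc}
m_i'=0\ \text{ on }\Gamma_r,\qquad\pa_Nm_i'=\frac1{cD_i}\int_0^\infty\tilde r_i\ \text{ on }\Gamma_w,\qquad u'=-\tilde u'|_{y=0}\ \text{ on }\pa\Omega .
\ee
For the middle condition we used \eqref{ci} and $\pa_Nm_i=0$ on $\Gamma_w$.

It remains to cancel the outer coefficients. The choice $c_2'=c'$, $c_1'=c'+r_0$ cancels $r_0$. The two linearized Nernst-Planck equations are
\[
\pa_tc_i'+\bar u\cdot\na c_i'+u'\cdot\na c-D_i\dv(\na c_i'+z_ic\na\phi'+z_ic_i'\na\phi)=-r_i .
\]
Their sum with weights $1/D_i$, their difference, and the linearized fluid equation form the system \eqref{lin}, with known smooth sources. We have
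\[
m_1'+m_2'=(2c'+r_0)/c,\qquad m_1'-m_2'=2\phi'+r_0/c,
\]
and $\pa_nc=0$ on $\Gamma_w$. So the conditions \eqref{cbc} are of the type allowed in Lemma \ref{linear}. That lemma and Step 2 give a state of order $k+1$ satisfying \eqref{bc}.

\emph{Step 5. The Poisson equation.} We stop at $k=11$. Let $\lm^2\D\xi=R_0$, with $\xi=0$ on $\Gamma_r$ and $\pa_n\xi=0$ on $\Gamma_w$. Since $\|R_0\|_{C^2}\les\lm^9$, the Schauder estimates give $\|\xi\|_{C^3}\les\lm^7$. We add $\xi$ to $\Psi_0$ and $z_i\xi$ to $M_i$. This preserves $C_i$ and the boundary conditions, makes $R_0$ zero, and changes the other residuals by $O(\lm^5)$.
\end{proof}

\section{Energies}\label{en}

In this section we consider a strong solution which satisfies \eqref{two} on $[0,\tau]$, $\tau\le T$. We compare it with the functions of Proposition \ref{approx}. Put
\[
q_i=c_i-C_i,\quad r=q_1-q_2,\quad\psi=\Phi-\Psi,\quad v=u-U,\quad\ell_i=\log(c_i/C_i),\quad\eta_i=\ell_i+z_i\psi,
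\]
and write $q=(q_1,q_2)$, $\eta=(\eta_1,\eta_2)$. Then $\eta_i=\mu_i-M_i$ and $-\lm^2\D\psi=r$. The functions $q,\eta,\psi$ vanish on $\Gamma_r$, and $\pa_n\psi=0$ on $\Gamma_w$. The differences obey
\begin{gather}
\pa_tq_i=\dv\big(D_ic_i\na\eta_i+D_iq_i\na M_i-c_iv-q_iU\big)-R_i,\label{qeq}\\
\pa_tv+\iota\dv(U\otimes v+v\otimes U+v\otimes v)-\nu\D v+\na(p-P)=\kappa F-R_u,\label{veq}
\end{gather}
where $F=\D\Phi\na\Phi-\D\Psi\na\Psi$. The normal flux in \eqref{qeq} vanishes on $\Gamma_w$. We define
\[
\cE=\|q\|^2+\lm^2\|\na\psi\|^2+\lm^2\|v\|^2,\qquad\cD=\|\na\eta\|^2,\qquad\cQ=\|\na\psi\|^2+\lm^{-2}\int\omega|q|^2 .
\]
Poincar\'e's inequality gives $\|\eta\|_{H^1}^2\les\cD$.

The first estimate is of modulated energy type, as in \cite{brenier,zz}. It uses the cancellation of the electric work in the way of \cite[Section 3]{cil}.

\begin{lemma}\label{energy}
Let $f=\sum_iq_i\na M_i$. For $t\le\tau$,
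\be\label{enin}
\cE(t)+\int_0^t\cD\les\cE(0)+\lm^{10}+\int_0^t\cE+\Big|\int_0^t\!\int f\cdot v\Big| .
\ee
\end{lemma}

\begin{proof}
By \eqref{two}, the functional $\mathcal H=\sum_i\int(c_i\ell_i-q_i)+\frac{\lm^2}2\|\na\psi\|^2$ is comparable to $\|q\|^2+\lm^2\|\na\psi\|^2$. Its derivative is
\[
\frac{d\mathcal H}{dt}=\sum_i\int\eta_i\pa_tq_i+\sum_i\int(C_i\ell_i-q_i)\pa_t\log C_i,
\]
and $|C_i\ell_i-q_i|\les q_i^2$. From \eqref{qeq},
\[
\int\eta_i\pa_tq_i=-D_i\int c_i|\na\eta_i|^2+\int c_iv\cdot\na\eta_i+\int q_i(U-D_i\na M_i)\cdot\na\eta_i-\int R_i\eta_i .
\]
The two Poisson equations give $\lm^2F=\na(q_1+q_2)-\sum_ic_i\na\eta_i-f$. Hence \eqref{veq} yields
\[
\frac{\lm^2}{\kappa}\Big(\frac12\frac d{dt}\|v\|^2+\nu\|\na v\|^2\Big)=-\sum_i\int c_iv\cdot\na\eta_i-\int f\cdot v+\frac{\lm^2}\kappa\int\big(\iota\,(v\cdot\na v)\cdot U-R_u\cdot v\big).
\]
On adding, the terms $\int c_iv\cdot\na\eta_i$ cancel. Since $U$ and $\na M_i$ are bounded, Young's inequality gives \eqref{enin}.
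\end{proof}

The direct bound for $\int f\cdot v$ is only $\lm^{-1}\cE$. To improve it we first control the potential.

\begin{lemma}\label{pot}
We have
\be\label{psiest}
\|\psi\|^2+\|\psi\|_{L^2(\pa\Omega)}^2+\lm^{-1}\int\omega(\psi^2+|\eta|^2)\les\cD .
\ee
Moreover $\cQ\le\lm^{-2}\cE$, and if $\Gamma_w=\emptyset$ then $\cQ\les\cD$.
\end{lemma}

\begin{proof}
We have $q_i=b_i\ell_i$ with $b_i$ between $c_i$ and $C_i$. Thus
\[
-\lm^2\D\psi+(b_1+b_2)\psi=b_1\eta_1-b_2\eta_2,
\]
with $b_i$ bounded above and below. Testing with $\psi$ gives $\|\psi\|\les\|\eta\|$.

Next we test with $\omega_L\psi$, where $\omega_L=(L+d/\lm)^{-2}$. Because $\lm|\na\omega_L|\les L^{-1}\omega_L$, the term containing $\na\omega_L$ is absorbed when $L$ is a large fixed number. The weights $\omega_L$ and $\omega$ are then comparable, so
\be\label{agmon}
\int\omega\big(\lm^2|\na\psi|^2+\psi^2\big)\les\int\omega|\eta|^2 .
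\ee
By \eqref{weight} the right side is $\les\lm\cD$. The $W^{1,1}$ trace inequality for $\omega\psi^2$ bounds $\|\psi\|^2_{L^2(\pa\Omega)}$ by a constant times $\lm^{-1}$ times the left side. This proves \eqref{psiest}.

The bound $\cQ\le\lm^{-2}\cE$ is immediate. Let $\Gamma_w=\emptyset$. Since $|q|\les|\eta|+|\psi|$, \eqref{agmon} and the second inequality in \eqref{weight} give
\be\label{qlayer}
\int(1+\lm^{-2}\omega)|q|^2\les\cD .
\ee
From $\na q_i=c_i\na\ell_i+q_i\na\log C_i$ we obtain
\[
\na r+(c_1+c_2)\na\psi=\sum_iz_i\big(c_i\na\eta_i+q_i\na\log C_i\big).
\]
We multiply by $\na\psi$ and integrate. The first term contributes $\lm^{-2}\|r\|^2\ge0$. Since $|\na\log C_i|^2\les1+\lm^{-2}\omega$, \eqref{qlayer} gives $\|\na\psi\|^2\les\cD$.
\end{proof}

Inside the layer, the linear part of $F$ has coefficients as large as $\lm^{-3}$. Against solenoidal fields it is nevertheless bounded uniformly.

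\begin{prop}\label{force}
For every $w\in H^2\cap V\cap W^{1,\infty}$,
\be\label{fest}
\Big|\int F\cdot w\Big|\les\cD^{1/2}\|w\|_{H^2}+\cQ\|\na w\|_{L^\infty}.
\ee
\end{prop}

\begin{proof}
We begin with two estimates for a vector field $g\in\cL$ and a scalar $G\in\cL$. Since $d|g|\les\lm\omega$, \eqref{weight} and \eqref{hardy} give
\be\label{e1}
\lm^{-2}\Big|\int h\,g\cdot w\Big|\les\lm^{-1}\int\omega|h|\,\frac{|w|}d\les\Big(\lm^{-1}\int\omega h^2\Big)^{1/2}\|w\|_{H^2}.
\ee
We claim also that, for $h\in H^1$,
\be\label{e2}
\lm^{-2}\Big|\int G\,w\cdot\na h\Big|\les\|\na h\|\,\|w\|_{H^2}.
\ee
To see this, write
\[
w=w_0+d\,N\times B,\qquad w_0=(1-|N|^2)w+(w\cdot N)N,\qquad B=(w/d)\times N .
\]
On $\pa\Omega$ we have $w=0$ and $N\cdot\pa_Nw=\dv w=0$. Thus $w_0\in H_0^2$. As $d^2|G|\les\lm^2$, its contribution to \eqref{e2} is bounded using \eqref{hardy}.

For the other part let $\Xi=\int_0^yy'G\,dy'$. Both $\Xi$ and $\na_x\Xi$ are bounded, and $\Xi=0$ on $\pa\Omega$. We have
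\[
\lm^{-2}d\,G\,N\times B=\curl(\Xi B)-\Xi\curl B-\na_x\Xi\times B .
\]
Since $\Xi B\in H_0^1$, its curl is orthogonal to $\na h$. The other two terms are bounded in $L^2$ by a constant times $\|B\|_{H^1}\les\|w\|_{H^2}$. This proves \eqref{e2}.

We now split
\[
F=\D\psi\na\psi+(\D\psi\na\Psi_0+\D\Psi_0\na\psi)+(\D\psi\na\Theta+\D\Theta\na\psi)=F_1+F_2+F_3 .
\]
First, $\int F_1\cdot w=-\int\na\psi\otimes\na\psi:\na w$, which is bounded by $\cQ\|\na w\|_{L^\infty}$. Second, Green's formula gives
\[
\int F_2\cdot w=\int\psi\big(\D(w\cdot\na\Psi_0)-w\cdot\na\D\Psi_0\big)-\int_{\pa\Omega}\psi\,\pa_n(w\cdot\na\Psi_0).
\]
By \eqref{form} and \eqref{psiest}, this is $\les\cD^{1/2}\|w\|_{H^2}$ in absolute value.

For $F_3$ we use the fact that the layer is in local equilibrium. The field
\[
E=\lm^2\na\D\Theta-(C_1+C_2)\na\Theta
\]
lies in $\lm^{-1}\cL$. The leading part of $\lm E$ is $(\theta_{yyy}-2c\cosh\theta\,\theta_y)N$, which is zero by \eqref{gc}. Hence $E\in\cL$. Integrating by parts,
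\[
\int F_3\cdot w=-\lm^{-2}\int\big(r+(C_1+C_2)\psi\big)\,w\cdot\na\Theta-\lm^{-2}\int\psi\,E\cdot w .
\]
The last term is controlled by \eqref{e1} and \eqref{psiest}. In the first term the potential cancels to first order:
\[
r+(C_1+C_2)\psi=\sum_iz_iC_i\eta_i+\sum_iz_i(q_i-C_i\ell_i).
\]
We have $|q_i-C_i\ell_i|\les q_i^2$ and $|w\cdot\na\Theta|\les d|\na\Theta|\|\na w\|_{L^\infty}\les\omega\|\na w\|_{L^\infty}$. So the second sum contributes $\les\cQ\|\na w\|_{L^\infty}$. Finally, \eqref{normal} gives $C_i\na\Theta=\na G_i+g_i$ with $G_i,g_i\in\cL$. Therefore
\[
\lm^{-2}\int C_i\eta_i\,w\cdot\na\Theta=-\lm^{-2}\int G_i\,w\cdot\na\eta_i+\lm^{-2}\int\eta_i\,g_i\cdot w,
\]
and \eqref{e2}, \eqref{e1} and \eqref{psiest} complete the proof.
\end{proof}

\begin{prop}\label{stab}
Let $\cE_*(t)=\sup_{s\le t}\cE(s)$ and $X(t)=\cE_*(t)+\int_0^t\cD$. For $t\le\tau$,
\be\label{master}
X(t)\les\cE(0)+\|v(0)\|^2+\lm^{10}+\int_0^t\cE+\cE_*(t)^{1/4}\int_0^t\big(\cQ+\iota\|v\|^2\big).
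\ee
\end{prop}

\begin{proof}
Let $s\le t$ and $f\in L^\infty(0,s;L^4)$, and let $w$ solve \eqref{weq} with $w(s)=0$. Pairing \eqref{veq} with $w$ and \eqref{weq} with $v$, we get
\[
\int_0^s\!\int f\cdot v=\int v(0)\cdot w(0)+\int_0^s\!\int\big((\kappa F-R_u)\cdot w+\iota\,v\otimes v:\na w\big).
\]
This is a time-dependent form of the Lorentz reciprocal identity, which was applied to electrophoresis in \cite{teubner}. Lemma \ref{dual} and Proposition \ref{force} give
\be\label{vest}
\Big|\int_0^s\!\int f\cdot v\Big|\les\big(\|v(0)\|+\lm^5+X(t)^{1/2}\big)\|f\|_{L^2_tL^2_x}+\|f\|_{L^\infty_tL^4_x}\int_0^t\big(\cQ+\iota\|v\|^2\big).
\ee
For $f=\sum_iq_i\na M_i$ we have $\|f\|^2\les\cE$. Since $q$ is bounded by \eqref{two}, we also have $\|f\|_{L^4}\les\cE^{1/4}$. We insert \eqref{vest} in \eqref{enin} at time $s$, take the supremum over $s\le t$, and absorb $X(t)^{1/2}$ by Young's inequality.
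\end{proof}

\section{Convergence}\label{conv}

\begin{thm}\label{main}
Let $\iota\in\{0,1\}$, let $T>0$, and let $(c,\phi,\bar u)\in C^\infty(\overline\Omega\times[0,T])$ solve \eqref{lim}--\eqref{slip} with $c>0$. Let $C_i,U$ be given by Proposition \ref{approx}, and let $0<a<b$. There is $\lm_0>0$ such that the following holds for $\lm\le\lm_0$. If admissible data satisfy
\be\label{prep}
a\le c_i(0)\le b,\qquad\sum_i\|c_i(0)-C_i(0)\|+\|u(0)-U(0)\|_{H^1}\le\lm^6,
\ee
then \eqref{np}--\eqref{bc} has a unique strong solution on $[0,T]$. With the profiles \eqref{prof}, it satisfies
\be\label{rate}
\sup_{t\le T}\Big(\sum_i\|c_i-ce^{-z_i\theta}\|+\|\Phi-\phi-\theta\|+\|u-\bar u-\tilde u\|\Big)\les\lm .
\ee
In particular $(c_1,c_2,\Phi,u)\to(c,c,\phi,\bar u)$ in $C([0,T];L^2)$, at the rate $\lm^{1/2}$.
\end{thm}

\begin{proof}
We enlarge $[a,b]$ so that it contains the values of $C_i$ for all $\lm$, and hence those of $\gamma_i$. The Poisson equation gives $\lm\|\na\psi(0)\|\les\lm^{-1}\|q(0)\|$. Thus $\cE(0)+\|v(0)\|^2\les\lm^{10}$.

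Let $[0,\tau]\subset[0,T]$ be an interval of existence on which $\cE\le\lm^8$. Since $\operatorname{dist}(c_i,[a,b])\le|q_i|$, condition \eqref{small} holds for small $\lm$. Proposition \ref{bounds} gives \eqref{two}, so Proposition \ref{stab} applies. We have $\cQ+\|v\|^2\les\lm^{-2}\cE$ and $\cE_*^{1/4}\le\lm^2$. Hence \eqref{master} becomes $X(t)\les\lm^{10}+\int_0^tX$, and Gr\"onwall's lemma gives
\be\label{ten}
X(\tau)\les\lm^{10}.
\ee
For small $\lm$ this is a strict improvement of $\cE\le\lm^8$. By continuity, \eqref{two} and \eqref{ten} hold on the whole interval of existence within $[0,T]$.

It remains to bound $u$ in $H^1$. Elliptic estimates in $W^{2,4}$ and \eqref{two} give $\|\na\Phi\|_{L^\infty}\les\lm^{-2}$. By \eqref{ten}, $\|\D\psi\|\les\lm^3$ and $\|\na\psi\|\les\lm^4$. Therefore
\[
\|F\|\le\|\D\psi\|\,\|\na\Phi\|_{L^\infty}+\|\D\Psi\|_{L^\infty}\|\na\psi\|\les\lm .
\]
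Since $U$ and $d\na U$ are bounded, \eqref{hardy} gives $\|U\cdot\na v\|+\|v\cdot\na U\|\les\|\na v\|$. Testing \eqref{veq} with $Av$, we obtain
\[
\frac d{dt}\|\na v\|^2\les\|\na v\|^6+\|\na v\|^2+\lm^2 .
\]
As $\|\na v(0)\|\le\lm^6$, it follows that $\|\na v\|\les\lm$ for small $\lm$. The solution therefore continues up to $T$.

Now \eqref{rate} follows from \eqref{ten} and \eqref{form}. The last assertion holds because elements of $\cL$ have $L^2$ norm $O(\lm^{1/2})$.
\end{proof}

The rate $\lm^{1/2}$ for the velocity is exact at any time when the slip \eqref{slip} is not identically zero, since $\|\tilde u\|$ is then comparable to $\lm^{1/2}$.

Condition \eqref{prep} is met in the usual experiment, in which the electrolyte is at rest until the boundary data are changed. Suppose that, for small $t$, the data $\gamma_i,W$ do not depend on $t$, the functions $c,\phi$ are constants $c_*,\phi_*$, and $\bar u=0$. The corresponding Boltzmann state is $c_i^*=c_*e^{-z_i(\Phi^*-\phi_*)}$, $u=0$. Here $\Phi^*$ is the unique solution of
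\[
\lm^2\D\Phi^*=2c_*\sinh(\Phi^*-\phi_*),\qquad \Phi^*=W(0)\ \text{ on }\Gamma_r,\qquad\lm\pa_n\Phi^*=\sigma\ \text{ on }\Gamma_w .
\]

\begin{cor}\label{rest}
In this situation the conclusions of Theorem \ref{main} hold for the solution which starts from the Boltzmann state.

In particular, let $\gamma_1=\gamma_2=c_*$ be constant, let $\sigma$ be any smooth function, and let $W$ be any smooth function vanishing for small $t$. Let $\phi$ be harmonic, with $\phi=W$ on $\Gamma_r$ and $\pa_n\phi=0$ on $\Gamma_w$. Let $\bar u$ be the unforced flow starting from rest with
\[
\bar u=\frac\kappa\nu\,\zeta\,\na_\Gamma\phi,\quad\zeta=2\operatorname{arsinh}\frac{\sigma}{\sqrt{8c_*}}\quad\text{on }\Gamma_w,\qquad\bar u=0\quad\text{on }\Gamma_r .
\]
Then $\sup_{t\le T}\|u-\bar u\|\les\lm^{1/2}$ as $\lm\to0$. This holds for every $T$ if $\iota=0$, and for every $T$ such that $\bar u$ is smooth on $[0,T]$ if $\iota=1$.
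\end{cor}

\begin{proof}
Consider time-independent trial states with $M_i=\log c_*+z_i\phi_*$, $U=0$ and $\Psi=\phi_*+\Theta_*$, where $\Theta_*\in\cL$. We start from $\Theta_*=\theta|_{t=0}$. We repeatedly solve \eqref{c0} with $c_i'=\phi'=0$ and remove the boundary defects as in Step 2 of Proposition \ref{approx}. This yields $\Theta_*\in\theta|_{t=0}+\lm\cL$, with exact boundary conditions and $R_0\in\lm^{12}\cL$. For this state $R_1=R_2=0$ and
\[
\lm^2\D\Psi\na\Psi=\na(C_1+C_2)-R_0\na\Psi,
\]
so it has order $11$.

In Step 3 of Proposition \ref{approx}, add $\Theta_*-\theta|_{t=0}$ to $\Psi$. The resulting state has order one on $[0,T]$, and it equals the stationary state for small $t$. This equality persists through the induction. Indeed, at each order $k<11$ we may use the stationary pressure for small $t$, joining the two pressures by a cutoff in time. All leading coefficients in \eqref{order} then vanish for small $t$. By Lemma \ref{linear} the corrections can be chosen to vanish for small $t$ as well.

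Step 5 does not change $C_i$ or $U$. Hence $U(0)=0$ and $C_i(0)=c_*e^{-z_i\Theta_*}$. The function $\chi=\phi_*+\Theta_*-\Phi^*$ has homogeneous boundary conditions and solves $-\lm^2\D\chi+\alpha\chi=O(\lm^{12})$, with a coefficient $\alpha\ge2c_*$. The maximum principle gives $|\chi|\les\lm^{12}$. So the Boltzmann state satisfies \eqref{prep} for small $\lm$ and suitable $a,b$.

In the special case, $c\equiv c_*$ and the stated $\phi,\bar u$ solve \eqref{lim}--\eqref{slip}. For $\iota=0$ the problem for $\bar u$ is linear, with smooth data vanishing for small $t$. Its solution is therefore smooth for all time.
\end{proof}

When $\Gamma_w=\emptyset$, Proposition \ref{bounds} holds without smallness. For Stokes flow this removes the need to prepare the layers, and the initial errors may tend to zero arbitrarily slowly.

\begin{thm}\label{rough}
Let $\Gamma_w=\emptyset$ and $\iota=0$. Let $T$, $(c,\phi,\bar u)$ and $a,b$ be as in Theorem \ref{main}. There is $\delta_0>0$ such that, if admissible data satisfy $a\le c_i(0)\le b$ and
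\[
\delta:=\lm+\sum_i\|c_i(0)-c(0)\|^2+\lm^2\|\na\Phi(0)\|^2+\|u(0)-\bar u(0)\|^2\le\delta_0,
\]
then the strong solution exists on $[0,T]$ and
\be\label{rate2}
\sup_{t\le T}\sum_i\|c_i-c\|+\|\Phi-\phi\|_{L^2(0,T;L^2)}+\|u-\bar u\|_{L^1(0,T;L^{4/3})}\les\delta^{1/2}.
\ee
\end{thm}

\begin{proof}
We enlarge $[a,b]$ so that it contains the values of $\gamma_i$. Proposition \ref{bounds} gives \eqref{two}. For fixed $\lm$ the force in the Stokes equation is then bounded, so the solution exists on $[0,T]$.

By \eqref{form},
\be\label{last}
\sum_i\|C_i-c\|^2+\|\Psi-\phi\|^2+\lm^2\|\na\Psi\|^2+\|U-\bar u\|^2\les\lm .
\ee
Thus $\cE(0)+\|v(0)\|^2\les\delta$. Lemma \ref{pot} gives $\cQ\les\cD$, and \eqref{master} becomes
\[
X(t)\le K\Big(\delta+\int_0^tX+\cE_*(t)^{1/4}X(t)\Big),
\]
with $K$ independent of $\lm$. As long as $\cE_*\le(2K)^{-4}$, Gr\"onwall's lemma gives $X\le2K\delta e^{2KT}$. If $\delta_0$ is small, this bound persists up to $T$ by continuity.

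In particular $\sup_t\|q\|^2\les\delta$, and \eqref{psiest} gives $\int_0^T\|\psi\|^2\les\delta$. Taking the supremum in \eqref{vest} over $\|f\|_{L^\infty_tL^4_x}\le1$, we obtain $\|v\|_{L^1_tL^{4/3}_x}\les\delta^{1/2}$. Together with \eqref{last}, these bounds prove \eqref{rate2}.
\end{proof}

\begin{rem}
The exponent $6$ in \eqref{prep} has not been optimized. We do not treat initial layers at charged walls, walls that meet reservoirs, or the regime in which $c$ vanishes. Outside the special case in Corollary \ref{rest}, smoothness of the limit solution is a hypothesis.
\end{rem}

\end{document}
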